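\documentclass{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hur}{Hur}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\mC}{\mathbb C}
\newcommand{\mN}{\mathbb N}
\newcommand{\mP}{\mathbb P}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
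\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\goa}{\mathfrak a}
\newcommand{\gog}{\mathfrak g}
\newcommand{\gol}{\mathfrak l}
\newcommand{\gon}{\mathfrak n}
\newcommand{\gop}{\mathfrak p}
\newcommand{\gou}{\mathfrak u}
\newcommand{\hn}{\widehat{\mathfrak n}}
\newcommand{\tW}{\widetilde W}
\newcommand{\tO}{\widetilde{\mathcal O}}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{A Steinberg correspondence for affine Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a complex connected reductive group with extended affine Weyl group $\tW$. The inversions of $w\in\tW$ span a finite dimensional subalgebra of the loop algebra, whose generic element determines a nilpotent orbit of $G$. We parametrize all the fibers of this map, uniformly in all types, extending Steinberg's generalized Robinson--Schensted correspondence to $\tW$. The tableaux are replaced by affine orbital varieties, which are shown to be finite in number. The remaining data are a braid orbit of crepant divisors and an element in a torsor under a quotient of the fundamental group of the centralizer. This divides $\tW$ into cells indexed by covers of nilpotent orbits. For semisimple $G$, a cell is finite if and only if its cover is birationally rigid.
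\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a complex connected reductive group of rank $r$ with Lie algebra $\gog$. Fix a maximal torus and a Borel subgroup $T\subset B$, let $W$ be the Weyl group, and let $\gon$ be the nilradical of the Lie algebra of $B$. Put $R=\mC[[t]]$ and $K=\mC((t))$. Let $I\subset G(R)$ be the Iwahori subgroup defined by $B$, and set $\hn=\gon+t\gog[[t]]$.

The extended affine Weyl group $\tW=X_*(T)\rtimes W$ acts on the real affine roots $\alpha+k\delta$, whose root spaces are the $t^k\gog_\alpha$. Given $w\in\tW$, let $\widehat\Phi(w)$ be the set of positive affine roots made negative by $w$, and set
\[
 \goa_w=\bigoplus_{\alpha+k\delta\in\widehat\Phi(w)}t^k\gog_\alpha\ \subset\ \hn .
\]
This is a finite dimensional subalgebra of $\gog[t]$ consisting of nilpotent elements. Hence there is a unique nilpotent orbit $\cO_w\subset\gog$ such that the generic element of $\goa_w$ lies in $\cO_w(K)$. For a nilpotent orbit $\cO$ we write
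\[
 \tW_\cO=\{w\in\tW \mid \cO_w=\cO\}.
\]
We fix $e\in\cO$, denote by $Z\subset G$ its centralizer and by $\cB_e$ its Springer fiber, and set
\[
 A=Z/Z^\circ,\qquad \Pi=\pi_1(Z^\circ).
\]

On the finite Weyl group, $w\mapsto\cO_w$ is Steinberg's map, translated by the longest element. Its fibers are described by two classical results \cite{St2}, \cite{Sp}, \cite{Jo}.
\begin{itemize}
\item[a)] The irreducible components of $\gon\cap\cO$, called orbital varieties, are the sets $\overline{B.\goa_w}\cap\cO$ with $w\in W\cap\tW_\cO$.
\item[b)] There is a bijection $W\cap\tW_\cO\simeq(\Irr\cB_e\times\Irr\cB_e)/A$. In type $A$ this gives the Robinson--Schensted correspondence.
\end{itemize}

Extending work of Fan and Stembridge \cite{FS}, Gandini \cite{Ga} proved that, outside type $G_2$, an element $w\in W$ is fully commutative exactly when $\cO_w$ is spherical. He also proved a parallel statement for an ad-nilpotent ideal $\goa\subset\gon$ and its Cellini--Papi element $w_\goa\in\tW$ \cite{CP}. Both results concern the map defined above, because $\cO_{w_\goa}$ is the dense orbit of $G.\goa$ (see Remark \ref{rem:ideals}). Our goal is to describe this map on the whole of $\tW$ and over every orbit, that is, to prove the affine versions of a) and b).

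We regard $\hn$ as an affine scheme of infinite dimension, and $\hn\cap\cO(K)$ as the locally closed subset of the arcs whose generic point is in $\cO$. Its irreducible components will be called \textit{affine orbital varieties}.

\begin{theorem}\label{thm1}
Every nilpotent orbit $\cO$ has finitely many affine orbital varieties. They are precisely the sets $\cV_w=\overline{I.\goa_w}\cap\cO(K)$ with $w\in\tW_\cO$.
\end{theorem}

In Section \ref{ssec:letters} we use a resolution of $\overline\cO$ to construct two finite $A$-sets $\cX$ and $\cD$, together with a map $\partial:\cX\sqcup\cD\to A$ satisfying $\partial(a.u)=a\,\partial u\,a^{-1}$. The set $\cX$ contains $\Irr\cB_e$, and $\cX/A$ turns out to be the set of affine orbital varieties. The quotient $\cD/A$ is the set of crepant exceptional divisors over the normalization of $\overline\cO$.

Let $\cX'$ be a second copy of $\cX$. A \textit{word} is a finite sequence $(u_1,\ldots,u_k)$ in $\cX\sqcup\cD\sqcup\cX'$, with exactly one letter in $\cX$ and exactly one in $\cX'$, such that $\partial u_1\cdots\partial u_k=1$. Let $\Hur(\cO)$ be the set of words modulo the Hurwitz moves
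\[
 (\ldots,u,v,\ldots)\longmapsto(\ldots,\partial u.v,\,u,\ldots).
\]
The elements $\partial u_i$ generate a subgroup $\Gamma_h\subset A$ which depends only on the class $h$ of the word. For a subgroup $\Gamma\subset A$ we denote by $\Pi_\Gamma$ the group of coinvariants. The following is the main result of the paper.

\begin{theorem}\label{thm2}
For every nilpotent orbit $\cO$ there is a natural bijection
\[
 \tW_\cO\ \simeq\ \Big(\bigsqcup_{h\in\Hur(\cO)}\cW_h\Big)\Big/A,
\]
where $A$ acts compatibly with its action on $\Hur(\cO)$, and $\cW_h$ is a torsor under the quotient of $\Pi_{\Gamma_h}$ by a finite subgroup $M_h$. The variety $\cV_w$ corresponds to the $A$-orbit of the letter in $\cX$.
\end{theorem}

Proposition \ref{prop:top} gives a topological description of $\cW_h$ and $M_h$. Of course $M_h=0$ when $\Pi_{\Gamma_h}$ is torsion free. If $G$ is semisimple and $\cO$ is distinguished, the theorem reads $\tW_\cO\simeq\Hur(\cO)/A$. If $G=GL_n$, it gives a bijection with triples made of two tabloids and a dominant weight (Example \ref{ex}).

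The conjugacy class of $\Gamma_h$ is an invariant of $w$: it is the monodromy of $G/Z^\circ\to\cO$ along the curve $t\mapsto x(t)$, for $x\in\goa_w$ generic. Given $\Gamma\subset A$, let $H\subset Z$ be its preimage and let $\tO=G/H$ be the corresponding cover of $\cO$. The \textit{cell} of $\tO$ is the set of $w\in\tW_\cO$ whose monodromy group is conjugate to $\Gamma$. Put
\[
 \cX(\tO)=\{u\in\cX\mid\partial u\in\Gamma\}/\Gamma,\qquad
 \cD(\tO)=\{u\in\cD\mid\partial u\in\Gamma\}/\Gamma .
\]
Up to a bounded ambiguity, an element of the cell is determined by two elements of $\cX(\tO)$ and a point of $\mN^{\cD(\tO)}\times\Pi_\Gamma$ (Proposition \ref{prop:bounded}). These data are governed by birational induction, which is recalled in Section \ref{sec:induced}.

\begin{theorem}\label{thm3}
Let $\tO$ be birationally induced from a birationally rigid cover $\tO_L$ of a Levi subgroup $L$, with Weyl group $W_L$ and center $Z(L)$.
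\begin{itemize}
\item[i)] The cell of $\tO$ is non-empty if and only if the quotient of $\Gamma$ by the subgroup generated by $\partial\cD\cap\Gamma$ is cyclic.
\item[ii)] We have $|\cX(\tO)|=[W:W_L]\,|\cX(\tO_L)|$ and $|\cD(\tO)|+\rk\Pi_\Gamma=\dim Z(L)$.
\item[iii)] If $G$ is semisimple, the cell of $\tO$ is finite and non-empty if and only if $\tO$ is birationally rigid and $\Gamma$ is cyclic.
\end{itemize}
\end{theorem}

As far as we know, affine analogues of b) were available only in type $A$. The combinatorial correspondence is due to Shi \cite{Sh}, and bijective forms of it are given in \cite{CPY} and \cite{HZ}. Lusztig proposed a geometric approach different from ours, which intersects two Iwahori subalgebras of the same sign and leads to regular semisimple elements. The resulting cells are studied in \cite{FKV}. They are related to the combinatorial correspondence for rectangular shapes in \cite{BYY}; see also \cite{BH}.

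Our starting point is that $\goa_w$ is the space of Higgs fields on a parabolic bundle over $\mP^1$ with two marked points. Such objects were counted over finite fields by Mellit \cite{Me} and Singh \cite{Si}. Thus $\tW$ indexes the components of a global nilpotent cone. Without marked points, the components of that cone were classified by Bozec \cite{Bo} for $GL_n$, and were studied for general $G$ in \cite{BD} and \cite{Se} through the Jacobson--Morozov parabolic. We use instead contact loci on a log resolution, in the spirit of \cite{ELM}. The key fact is that the behaviour at a marked point is controlled by the divisors whose log discrepancy is half the codimension of their center.

Like Steinberg's, our correspondence is geometric. We do not give an insertion algorithm, and we do not tabulate the groups $M_h$ or the sets $\cX(\tO)$ for birationally rigid covers.

The paper is organized as follows. In Section \ref{sec:general} we construct the correspondence and reduce Theorems \ref{thm1} and \ref{thm2} to a connectedness statement, Theorem \ref{thm:core}. This is proved in Section \ref{sec:proof}. Section \ref{sec:induced} contains the proof of Theorem \ref{thm3} and some examples.

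\section{Inversion subalgebras and arcs in nilpotent orbits}\label{sec:general}

Fix a nilpotent orbit $\cO$ of dimension $2d$, with Kirillov--Kostant form $\omega$. Let $\cO^u=G/Z^\circ$. The group $A$ acts on it by $a.gZ^\circ=ga^{-1}Z^\circ$, with quotient $\cO$.

We will use the dimension formulas of \cite{St2}, \cite{Sp}. For every nilpotent orbit $\cO'$, the variety $\gon\cap\cO'$ has pure dimension $\frac12\dim\cO'$, and the Springer fibers over $\cO'$ have pure dimension $\dim G/B-\frac12\dim\cO'$.

\subsection{Relevant divisors}\label{ssec:letters}

Let $\mC^*$ act on $\gog$ by dilations. Choose a $G\times\mC^*$-equivariant projective resolution $p:Y\to\overline\cO$ which is an isomorphism over $\cO$. We require that $Y\setminus\cO$ is a simple normal crossing divisor $\bigcup_{j\geq1}D_j$, and that the preimage of the closure of every smaller orbit is a union of some $D_j$. Write $p(D_j)=\overline{\cO_j}$, and set
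\[
 a_j=1+\ord_{D_j}(\omega^d),\qquad c_j=d-\tfrac12\dim\cO_j\geq1 .
\]
By \cite{Pa} the form $\omega$ is regular on $Y$. The next lemma rests on a standard property of symplectic singularities (cf. \cite{Ka}), of which we include a proof.

\begin{lemma}\label{lem:discrepancy}
We have $a_j\geq c_j$ for all $j$.
\end{lemma}

\begin{proof}
Let $e'\in\cO_j$ and $F=D_j\cap p^{-1}(e')$. By equivariance $F$ is smooth and projective, and $T_yD_j=\gog.y+T_yF$ for $y\in F$. The map $p$ is a moment map for $\omega$, so $\omega(\gog.y,T_yF)=0$.

A Jacobson--Morozov cocharacter of $e'$, combined with dilations, gives an action of $\mC^*$ on $F$ which scales $\omega|_F$ by a non-trivial character. A connected group acts trivially on $H^0(F,\Omega^2)\subset H^2(F,\mC)$, so $\omega|_F=0$. Hence $\omega|_{D_j}$ has rank at most $2d-2c_j$.

In local coordinates with $D_j=\{z=0\}$, write $\omega=\omega_0+z\omega_1+dz\wedge\eta$, where $\omega_0$ is pulled back from $D_j$ and $\omega_1$ does not involve $dz$. Then $\omega^d$ is a constant multiple of $(\omega_0+z\omega_1)^{d-1}\wedge dz\wedge\eta$. Since $\omega_0^{d-c_j+1}=0$, it is divisible by $z^{c_j-1}$.
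\end{proof}

We call $D_j$ \textit{relevant} if $a_j=c_j$, and \textit{crepant} if $a_j=1$. Crepant divisors are relevant.

An arc of $\overline\cO$ with generic point in $\cO$ lifts uniquely to $Y$. Its \textit{contact vector} $m=(m_j)$ records the orders of contact of the lift with the $D_j$. Set
\[
 |m|=\sum m_j,\qquad a(m)=\sum a_jm_j,\qquad c(m)=\max\{c_j\mid m_j>0\},
\]
with $c(0)=0$. By our assumption on the preimages of orbit closures, the origin of the arc lies in an orbit of dimension $2d-2c(m)$. Lemma \ref{lem:discrepancy} gives the following.

\begin{remark}\label{rem:ineq}
We have $a(m)\geq c(m)$, with equality if and only if $m$ is zero or is the unit vector of a relevant divisor. If $m\neq0$ then $a(m)\geq1$, with equality if and only if $m$ is the unit vector of a crepant divisor.
\end{remark}

Put $D_j^\circ=D_j\setminus\bigcup_{i\neq j}D_i$ and $D_0^\circ=\cO$, and declare the index $0$ relevant. Let $Y^\flat\subset Y$ be the open set formed by the relevant $D_j^\circ$, and let $N_j=D_j^\circ\cap p^{-1}(\gon)$ with its reduced structure.

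Let $Y^u$ be the normalization of $Y$ in $\cO^u$. Above a point of $D_j^\circ$ with $j\neq0$, the map $Y^u\to Y$ has the local form $(z,y)\mapsto(z^l,y)$. So the reduced preimage of $D_j^\circ$ is \'etale over it, and each of its connected components has a local monodromy in $A$. We define
\begin{align*}
 \cX&=\bigsqcup_{j\ \mathrm{relevant}}\Irr\,(\text{preimage of $N_j$ in $Y^u$}),\\
 \cD&=\bigsqcup_{j\ \mathrm{crepant}}\Irr\,(\text{preimage of $D_j^\circ$ in $Y^u$}),
\end{align*}
and we let $\partial$ be the local monodromy. The index $j=0$ contributes $\Irr\cB_e$ to $\cX$, with $\partial=1$.

An arc of $Y$ is \textit{of type $\cD$} if its contact vector is the unit vector of a crepant divisor. It is \textit{of type $\cX$} if $|m|\leq1$ and its origin is a smooth point of $N_j$, for some relevant $j$. A \textit{branch} of such an arc is a lift to $\cO^u$ over the field of Puiseux series. The origin of a branch in $Y^u$ lies on a unique element $u$ of $\cD$, respectively of $\cX$. We call $u$ the \textit{label} of the branch. The monodromy of the branch is then $\partial u$.

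A branch is determined by its origin and, if $j\neq0$, by the leading coefficient of its coordinate $z$. Therefore it makes sense to speak of the branches of a $k$-jet, for $k\geq1$.

\begin{lemma}\label{lem:jets}
\begin{itemize}
\item[i)] For $k\geq1$ and $u\in\cX\sqcup\cD$, the $k$-jets equipped with a branch labelled $u$ form a smooth irreducible variety.
\item[ii)] There is $N\geq1$ such that two arcs with $|m|\leq1$ and with the same $N$-jet are conjugate by some $g\in G(R)$ with $g\equiv1\bmod t^2$. Such a $g$ respects the identification of their branches.
\end{itemize}
\end{lemma}

\begin{proof}
i) The origin varies in a smooth dense open subset of $u$. The leading coefficient of $z$ (if $j\neq0$) varies in $\mC^*$, and the remaining coefficients vary in an affine space.

ii) The cokernel of the infinitesimal action of $\gog$ on the tangent sheaf of $Y$ is killed by some power $q\geq1$ of the ideal of the boundary. Thus $t^q$ kills the cokernel of $\gog(R)\to\gamma^*T_Y$ for every arc $\gamma$ with $|m|\leq1$. Suppose that $\gamma'\equiv\gamma\bmod t^k$ with $k>2q$. Then there is $x\in t^{k-q}\gog(R)$ such that $\exp(x).\gamma\equiv\gamma'\bmod t^{2k-2q}$. Since $2k-2q>k$, the iteration converges, and we may take $N=2q$. An element congruent to $1$ modulo $t^2$ changes neither the origin nor the leading coefficient of a branch.
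\end{proof}

By a \textit{pair} over a field $F\supset\mC$ we mean a $G$-torsor $E$ over $F$ with a section of $E\times^G\cO$. Pulling back $E\times^G\cO^u$ gives an $A$-torsor, the \textit{cover} of the pair.

\begin{lemma}\label{lem:lift}
Over $\mC(t)$ or $K$, every isomorphism between the covers of two pairs lifts to an isomorphism of the pairs. In particular, two elements of $\cO(K)$ with conjugate monodromy in $A$ are $G(K)$-conjugate.
\end{lemma}

\begin{proof}
The lifts form a torsor under a form of $Z^\circ$. Over a perfect field of cohomological dimension one, every torsor under a connected linear group is trivial \cite[Theorem 1.9]{St1}.
\end{proof}

Fix a finite subgroup $\dot A\subset Z$ which surjects onto $A$; it exists by \cite[Lemme 5.11]{BS}. The next argument is familiar for $p$-adic groups (cf. \cite{BM}).

\begin{lemma}\label{lem:classes}
For every $a\in A$ there is $w\in\tW_\cO$ such that the generic element of $\goa_w$ has monodromy conjugate to $a$ at $t=0$.
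\end{lemma}

\begin{proof}
Let $z\in\dot A$ lift $a^{-1}$, and let $l$ be its order. After conjugating $e$ we have $z=\lambda(\exp(2\pi i/l))$ with $\lambda\in X_*(T)$. Then $x=\lambda(t^{1/l}).e$ lies in $\cO(K)$ and has monodromy $a$. It is a nilpotent element of the finite dimensional reductive algebra $\lambda(t^{1/l}).\gog^z$, whose roots are the affine roots vanishing at a point of the apartment. Conjugating by $\tW$, we may assume that this root system is generated by simple affine roots. Now apply statement a) of the introduction to this reductive algebra.
\end{proof}

\subsection{Higgs bundles on the projective line}

Let $\Lambda$ be the stack of $G$-bundles $E$ on $\mP^1$, with Borel reductions (\textit{flags}) at $0$ and $\infty$, and with a section $\varphi\in H^0(\ad E)$ whose values at $0$ and $\infty$ lie in the nilradicals of the flags. It is locally of finite type. The invariant polynomials of $\varphi$ are constant, so $\varphi$ is everywhere nilpotent. Local trivializations at $0$ and $\infty$ will always send the flag to $B$. Thus the \textit{germ} of $\varphi$ at $0$ is an element of $\hn$, defined up to $I$.

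Let $I^-\subset G(\mC[t^{-1}])$ be the opposite Iwahori subgroup. By the Birkhoff decomposition, the bundles with two flags are classified by $I^-\backslash G(K)/I=\tW$. The bundle attached to $w$ has automorphism group $I\cap w^{-1}I^-w$, of dimension $r+\dim\goa_w$, and the germs of its sections $\varphi$ form the space $\goa_w$. Hence $\Lambda$ is a locally finite union of irreducible strata
\[
 \Lambda_w=[\goa_w/(I\cap w^{-1}I^-w)],\qquad\dim\Lambda_w=-r .
\]
Their closures are therefore the irreducible components of $\Lambda$.

Let $\cM$ be the stack of $G$-bundles $E$ on $\mP^1$ with a section $s$ of $E\times^GY$ whose generic point lies over $\cO$.

\begin{lemma}\label{lem:smooth}
The stack $\cM$ is smooth. If $m(v)$ is the contact vector of $s$ at $v\in\mP^1$, its dimension at $(E,s)$ is
\[
 2d-\dim G-\sum_v\big(a(m(v))-|m(v)|\big).
\]
For an effective divisor $\Delta\subset\mP^1$, the restriction map from $\cM$ to the stack of maps $\Delta\to[Y/G]$ is smooth. The same holds for $\Delta$ varying in a family.
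\end{lemma}

\begin{proof}
The deformations of $(E,s)$ are governed by the complex $\mathcal C=[\ad E\to s^*T_Y]$ in degrees $-1$ and $0$, where $T_Y$ denotes the vertical tangent bundle. The obstructions relative to $\Delta$ lie in $\mathbb H^1(\mathcal C(-\Delta))$. This group vanishes, because the differential is generically surjective and $\mP^1$ is a curve. The dimension is $\chi(s^*T_Y)-\chi(\ad E)$. We have $\deg\ad E=0$, and the invariant form $\omega^d$ shows that $\deg s^*T_Y=-\sum_{v,j}(a_j-1)m_j(v)$.
\end{proof}

Consider now a point of $\Lambda$ such that $\varphi$ is generically in $\cO$, and lift $\varphi$ to a section $s$. Let $S=\{0,\infty,v_1,\ldots,v_n\}$, where the $v_i$ are the points of $\mC^*$ at which $s$ meets the boundary. Call the point \textit{simple} if $s$ is of type $\cX$ at $0$ and $\infty$, and of type $\cD$ at each $v_i$. Let $\Lambda^\flat$ be the stack of simple points, taken as a disjoint union over the possible values of $n$ and of the contact vectors.

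\begin{proposition}\label{prop:simple}
The stack $\Lambda^\flat$ is smooth of pure dimension $-r$, and the map $\Lambda^\flat\to\Lambda$ induces a bijection $\pi_0(\Lambda^\flat)\simeq\tW_\cO$.
\end{proposition}

\begin{proof}
Prescribe $n$ and the contact vectors $m(v)$ for $v\in S$. The long enough jets with contact vector $m$ form a smooth subvariety of codimension $|m|$ in the jet space of $Y$. The total contact of $s$ with each $D_j$ is locally constant on $\cM$. So by Lemma \ref{lem:smooth} the stack of tuples $(E,s,v_1,\ldots,v_n)$ with exactly these contacts is smooth, of dimension
\[
 n+2d-\dim G-\sum_{v\in S}a(m(v)).
\]
The flag at $v\in\{0,\infty\}$ varies in a Springer fiber of dimension $\dim G/B-d+c(m(v))$. After adding the flags we obtain a stack of dimension
\begin{equation}\label{eq:dim}
 -r-\sum_{i=1}^n\big(a(m(v_i))-1\big)-\sum_{v=0,\infty}\big(a(m(v))-c(m(v))\big).
\end{equation}
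It maps to $\Lambda$ by a representable morphism with finite fibers.

If $w\in\tW_\cO$, the generic point of $\Lambda_w$ lifts to one of these stacks, whose dimension must then be at least $-r$. By \eqref{eq:dim} and Remark \ref{rem:ineq}, the contacts at the $v_i$ are crepant unit vectors, and those at $0$ and $\infty$ are zero or relevant unit vectors.

Conversely, take such contacts. By Lemma \ref{lem:smooth} the map recording the jets at $0$ and $\infty$, modulo changes of trivialization preserving the flags, is smooth. Hence the reduced stack has pure dimension $-r$, and the locus where both origins are smooth points of the $N_j$ is smooth and dense. So every connected component of $\Lambda^\flat$ dominates a component $\overline{\Lambda_w}$ with $w\in\tW_\cO$, and all these components occur. Each occurs once, because $\Lambda^\flat\to\Lambda$ is injective on points.
\end{proof}

\subsection{The correspondence}

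A simple point defines an $A$-cover of $\mP^1\setminus S$ whose branches at $S$ are labelled. A \textit{marking} is a point $\hat b$ of this cover, and its image $b\in\mP^1\setminus S$ is the \textit{base point}. Let $\Lambda^\sharp$ be the stack of marked simple points, and put $\cW=\pi_0(\Lambda^\sharp)$. The group $A$ acts on the markings, and Proposition \ref{prop:simple} gives
\begin{equation}\label{eq:quotient}
 \cW/A=\tW_\cO .
\end{equation}

Let $\cH$ be the space of all marked labelled covers. A point of $\cH$ consists of a finite set $S\supset\{0,\infty\}$, a marked $A$-cover of $\mP^1\setminus S$, and an equivariant labelling of its branches. The labels are in $\cX$ at $0$, in $\cX'$ at $\infty$, and in $\cD$ elsewhere, and the monodromy of a branch labelled $u$ must be $\partial u$.

The space $\cH$ is a union of finite unramified coverings of configuration spaces. Reading the labels along a standard system of paths from $b$ to $S$ gives a word, and a change of this system acts by Hurwitz moves. As in the usual theory of Hurwitz spaces \cite{FV}, Riemann's existence theorem gives $\pi_0(\cH)=\Hur(\cO)$. (Fixing two points of $S$ does not change $\pi_0$, since $PGL_2$ is connected.) We get an $A$-equivariant map $\cW\to\Hur(\cO)$, whose fiber over $h$ we denote by $\cW_h$.

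On the formal disc at $b$, the marking defines a reduction of $E$ to $Z^\circ$. Trivialize it, and reglue $E$ by an element of $Z^\circ(K)$. This gives a new point of $\Lambda^\sharp$ with the same marked labelled cover. Since $Z^\circ(R)$ is connected and $\pi_0(Z^\circ(K))=\Pi$, we obtain an action of $\Pi$ on each $\cW_h$. Together with the action of $A$, it defines an action of $\Pi\rtimes A$ on $\cW$.

\begin{theorem}\label{thm:core}
For every $h\in\Hur(\cO)$ the set $\cW_h$ is non-empty, and $\Pi$ acts transitively on it. The action factors through $\Pi_{\Gamma_h}$, and the stabilizer $M_h\subset\Pi_{\Gamma_h}$ is finite.
\end{theorem}

The proof is given in Section \ref{sec:proof}. Together with \eqref{eq:quotient}, the theorem gives the bijection of Theorem \ref{thm2}. The last assertion of Theorem \ref{thm2} is Claim \ref{cl1} below.

\subsection{Affine orbital varieties}

\begin{proof}[Proof of Theorem \ref{thm1}]
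An element $X\in\cX/A$ is an irreducible component of some $N_j$. The arcs of type $\cX$ with origin on $X$ form an irreducible cylinder $C_X$ in the arc space of $Y$. Let $V_X\subset\hn$ be the closure of its image. The generic point of $V_X$ determines its lift to $Y$, so the finitely many sets $V_X$ are distinct.

\begin{claim}\label{cl1}
\textit{If the letter of $w$ in $\cX$ lies over $X$, then $\overline{I.\goa_w}=V_X$. Every $X$ occurs.}
\end{claim}

Take the component of $\Lambda^\flat$ attached to $w$, and add a formal trivialization at $0$. By Lemma \ref{lem:smooth} the resulting stack dominates the $k$-jets of $C_X$ for every $k$. So its generic point maps to that of $C_X$, and the first assertion follows. Lemma \ref{lem:classes} now shows that
\begin{equation}\label{eq:onto}
 \partial:\cX\to A\ \text{ is surjective.}
\end{equation}
Thus every letter of $\cX$ occurs in a word of length two, and Theorem \ref{thm:core} gives the second assertion. \hfill$\bigtriangleup$

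\begin{claim}
\textit{The sets $V_X$ cover $\hn\cap\cO(K)$.}
\end{claim}

We adapt Spaltenstein's argument with projective lines \cite{Sp}. Let $\Lambda'$ be the set of points of $\bigcup_{w\in\tW_\cO}\overline{\Lambda_w}$ at which $\varphi$ is generically in $\cO$. For a simple affine reflection $\sigma$ with parahoric subgroup $P_\sigma$, let $\Lambda^\sigma\subset\Lambda$ be the locus where the germ lies in $\hn\cap\sigma.\hn$. It is the zero locus of a section of a line bundle. Regluing at $0$ by $P_\sigma/I$ makes it a $\mP^1$-bundle.

We show that a fiber of this bundle which meets $\Lambda'$ is contained in $\Lambda'$. Let $y\in\Lambda'\cap\Lambda^\sigma$ lie in $\overline{\Lambda_w}$, with $w\in\tW_\cO$. Let $F$ be a component of $\overline{\Lambda_w}\cap\Lambda^\sigma$ through $y$, so that $\dim F\geq-r-1$. If $F$ is a union of fibers we are done. Otherwise the union of the fibers meeting $F$ is closed, irreducible and of dimension at least $-r$, hence it equals some $\overline{\Lambda_{w'}}$. On this set $\varphi$ takes values in $\overline\cO$, and at $y$ it is generically in $\cO$. Thus $w'\in\tW_\cO$, as required.

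Since $\mC$ is uncountable, it suffices to cover the $\mC$-points $x\in\hn\cap\cO(K)$. By Lemmas \ref{lem:lift} and \ref{lem:classes}, some point of $\Lambda'$ has a germ $x'$ which is $G(K)$-conjugate to $x$. Conjugating $x$ and $x'$ by $I$, we may assume that $x'=\sigma_1\cdots\sigma_k\tau.x$, where the expression is reduced and $\tau$ normalizes $I$. Then
\[
 (\sigma_1\cdots\sigma_{i-1})^{-1}.x'\in\hn\cap\sigma_i.\hn\qquad\text{for all }i.
\]
So we stay in $\Lambda'$ when we reglue successively by the $\sigma_i$. Regluing by $\tau$ is an automorphism of $\Lambda$ which preserves $\Lambda'$. Hence $x$ is the germ of a point of $\Lambda'$, and $x\in\overline{I.\goa_w}$ for some $w\in\tW_\cO$. \hfill$\bigtriangleup$

\begin{claim}
\textit{There is no strict inclusion $V_X\subsetneq V_{X'}$.}
\end{claim}

The generic point of $V_X$ is the image of the generic point of a cylinder on a resolution. So it is a stable point of the arc space of $\overline\cO$ \cite{dFD}, and it is not an arc of the singular locus. Suppose that the inclusion holds. The curve selection lemma \cite[Corollary 4.8]{Re} gives a field $k$ and a morphism $\Spec k[[\epsilon]]\to V_{X'}$ which sends the closed point to the generic point of $V_X$, and the generic point outside $V_X$. Write it as $x(\epsilon)\in\gog(k[[\epsilon,t]])$.

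Enlarging $k$, by Claim \ref{cl1} we may assume that $x(0)$ is the germ of a $k$-point $y$ lying over the generic point of some $\Lambda_w$, with $\overline{I.\goa_w}=V_X$. The orbit maps $G\to\cO$ are smooth, so $x(\epsilon)=g.x(0)$ for some $g\in G(k((t))[[\epsilon]])$ with $g\equiv1\bmod\epsilon$. Regluing $y$ by $g$ modulo the powers of $\epsilon$ gives a formal deformation of $y$ with germ $x(\epsilon)$. By Grothendieck's existence theorem it comes from a $k[[\epsilon]]$-point of $\Lambda$. Since $y$ is generic in an irreducible component, the generic fiber lies in the same component. Its germ therefore lies in $V_X$, a contradiction. \hfill$\bigtriangleup$

The three claims prove the theorem.
\end{proof}

\begin{remark}\label{rem:ideals}
Let $\goa\subset\gon$ be an ad-nilpotent ideal with set of roots $\Psi$. The inversions of $w_\goa$ have the form $k\delta-\alpha$ with $\alpha\in\Psi$, and include all those with $k=1$ (see \cite{CP}, \cite{Ga}). So evaluation at any $t\neq0$ maps $\goa_{w_\goa}$ onto the image of $\goa$ under the Chevalley involution. This involution preserves every nilpotent orbit, hence $\cO_{w_\goa}$ is the dense orbit of $G.\goa$.
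\end{remark}

\section{Proof of Theorem \ref{thm:core}}\label{sec:proof}

We compare simple points through their covers and their jets at $S$. For $k\geq1$, let $\Lambda^\sharp_k$ be the stack of marked simple points together with a trivialization of $E$ on the $k$-th infinitesimal neighbourhood of $S$. The trivializations form a connected space, so $\pi_0(\Lambda^\sharp_k)=\cW$.

Let $\cJ_k$ be the space whose points consist of a marked labelled cover $\eta\in\cH$ and, for each $v\in S$, of the following data:
\begin{itemize}
\item[$\bullet$] a $k$-jet $\gamma_v$ of $Y$, of type $\cX$ if $v\in\{0,\infty\}$ and of type $\cD$ otherwise;
\item[$\bullet$] a label preserving isomorphism between $\eta$ and $\gamma_v^*\cO^u$ on the punctured formal disc at $v$.
\end{itemize}
It is unramified over the space of the tuples $(S,b,(\gamma_v))$. By Lemma \ref{lem:smooth} the evaluation map
\[
 \ev_k:\Lambda^\sharp_k\longrightarrow\cJ_k
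\]
is smooth, hence open in the classical topology.

Once a branch of $\eta$ at $v$ is fixed, the data at $v$ amount to a jet with a branch having the same label. By Lemma \ref{lem:jets} i), the map $\cJ_k\to\cH$ is therefore a fiber bundle with connected fibers, and $\pi_0(\cJ_k)=\Hur(\cO)$. Let $N$ be as in Lemma \ref{lem:jets} ii). We write $R_v$ and $K_v$ for the completed local ring of $\mP^1$ at $v$ and its field of fractions.

\begin{lemma}\label{lem:exist}
The map $\ev_N$ is surjective.
\end{lemma}

\begin{proof}
Take a point of $\cJ_N$. The fundamental group of $\mP^1\setminus S$ is free, so $\eta$ lifts to an $\dot A$-cover, which is algebraic by Riemann's existence theorem. Since $\dot A$ fixes $e$, the induced $G$-bundle $E$ carries a section of $E\times^G\cO$, whose cover is $\eta$.

Extend each $\gamma_v$ to an arc, regarded as a section for the trivial bundle on $\Spec R_v$. By Lemma \ref{lem:lift}, the given isomorphism of covers over $K_v$ lifts to an isomorphism of pairs. Gluing along these isomorphisms gives the required point.
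\end{proof}

The next lemma is the core of the proof. Its second half follows the usual computation of the components of a stack of torsors (cf. \cite{He}).

\begin{lemma}\label{lem:connect}
Let $y,y'\in\Lambda^\sharp_N$ have the same image in $\cJ_N$. After moving their common base point $b$, one can join $y'$ to a regluing of $y$ at $b$ by a connected family contained in a fiber of $\ev_1$.
\end{lemma}

\begin{proof}
The covers of $y$ and $y'$ are identified, and all the isomorphisms below are required to induce this identification. Let $\cZ$ be the group scheme over $\mP^1\setminus S$ of the automorphisms of the pair underlying $y$ which act trivially on its cover. It is \'etale locally isomorphic to $Z^\circ$. Choose a maximal torus of its generic fiber. It extends to a maximal torus $\cS\subset\cZ$ over a dense open set $U\subset\mP^1\setminus S$, and we may assume that $\cS$ splits on a connected finite \'etale cover $U'\to U$. Move $b$ into $U$.

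For $v\in S$, Lemma \ref{lem:jets} ii) gives an isomorphism $f_v:y\to y'$ over $R_v$ which respects the trivializations to first order, and in particular the flags. For $v\notin S$ there is also an isomorphism $f_v$ over $R_v$, because $G(R)$ is transitive on $\cO^u(R)$. By Lemma \ref{lem:lift} there is an isomorphism $f$ over $\mC(t)$.

Connected linear groups over $\mC(t)$ satisfy weak approximation \cite{CTG}. Changing $f$ by an element of $\cZ(\mC(t))$, we may thus make it arbitrarily close to $f_v$ at the finitely many $v\notin U$. Then $f$ extends to an isomorphism at these points, and it respects the trivializations at $S$ to first order.

Hence, as a point of $\Lambda^\sharp_1$, $y'$ is obtained from $y$ by regluing at finitely many points $x_1,\ldots,x_k\in U$, by elements of the affine Grassmannians $\cZ(K_{x_i})/\cZ(R_{x_i})$. Regluings of this kind do not change the value of $\ev_1$. Every connected component of the affine Grassmannian of $Z^\circ$ contains a point $t^\lambda$, with $\lambda$ a cocharacter of a given maximal torus. So we may assume that the $i$-th regluing is given by a cocharacter $\lambda_i$ of $\cS$ at $x_i$.

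Choose $x_i'\in U'$ above $x_i$, and regard $\lambda_i$ as a cocharacter of the split torus $\cS_{U'}$. For any $(x_1',\ldots,x_k')\in U'^k$, the divisor $\sum\lambda_i\otimes x_i'$ defines an $\cS_{U'}$-torsor. Its norm is an $\cS$-torsor on $U$, trivialized away from the images of the $x_i'$. Twisting $y$ by it, we obtain a family parametrized by the connected variety $U'^k$. This family contains the point just reached. When all the $x_i'$ are equal to a point above $b$, it gives the regluing of $y$ at $b$ by $t^{\sum\lambda_i}$.
\end{proof}

\begin{lemma}\label{lem:degree}
The action of $\Pi$ on $\cW_h$ factors through $\Pi_{\Gamma_h}$, with finite stabilizers.
\end{lemma}

\begin{proof}
Put $\Gamma=\Gamma_h$, and let $H\subset Z$ be its preimage. For $a\in\Gamma$, the markings $\hat b$ and $a.\hat b$ lie on the same connected component of the cover. So $\Gamma$ acts trivially on $\cW_h$, and the action of $\Pi$ factors through $\Pi_\Gamma$.

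The marking determines a lift of $s$ to the normalization of $Y^\flat$ in $G/H$, which is a smooth variety. This works in families, since $\Lambda^\sharp\times\mP^1$ is normal. A character $\chi$ of $H$ defines an equivariant line bundle on $G/H$, and we extend it equivariantly to this variety. The degree of its pullback to $\mP^1$ is locally constant, so it is a function on $\cW_h$. Regluing by $\pi\in\Pi$ changes this function by $\pm\langle\chi,\pi\rangle$.

Thus a stabilizer in $\Pi_\Gamma$ is killed by all the characters of $H$. Since
\[
 X^*(H)\otimes\mQ=(X^*(Z^\circ)\otimes\mQ)^\Gamma=\mathrm{Hom}(\Pi_\Gamma,\mQ),
\]
it is contained in the torsion subgroup of $\Pi_\Gamma$, which is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core}]
For each $\Pi$-orbit in $\cW_h$, take the image under $\ev_N$ of the corresponding components of $\Lambda^\sharp_N$. These images are open. They are pairwise disjoint by Lemma \ref{lem:connect}, and they cover the connected component $h$ of $\cJ_N$ by Lemma \ref{lem:exist}. So there is exactly one orbit, and Lemma \ref{lem:degree} concludes the proof.
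\end{proof}

We end this section by identifying $\cW_h$ and $M_h$. Take a point of $\cJ_1$ in the component $h$, and extend its jets to holomorphic germs. These extensions form a contractible family. Pulling back $G\to\cO$ gives $Z$-bundles on small circles around the points of $S$. Let $\Sigma$ be the compact surface bounded by these circles.

Consider the isomorphism classes of extensions of these bundles to a topological $Z$-bundle on $\Sigma$, equipped with a compatible identification of its $A$-cover with $\eta$. The space $BZ^\circ$ is simply connected and $\pi_2(BZ^\circ)=\Pi$. By obstruction theory and Poincar\'e duality, the classes form a torsor under
\[
 H^2(\Sigma,\partial\Sigma;\Pi)=H_0(\Sigma;\Pi)=\Pi_{\Gamma_h},
\]
where the coefficients are twisted by $\eta$. By homotopy invariance these torsors form a local system on the component $h$ of $\cJ_1$. Let $\cL_h$ be its total space.

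\begin{proposition}\label{prop:top}
There is a natural bijection $\cW_h\simeq\pi_0(\cL_h)$. In particular, $M_h$ is the monodromy group of $\cL_h$.
\end{proposition}

\begin{proof}
Let $\cL$ be the pullback of $\cL_h$ to $\cJ_N$. It has the same components as $\cL_h$, because the fibers of $\cJ_N\to\cJ_1$ are affine spaces. A simple point is a $Z$-bundle away from $S$, so over $h$ the map $\ev_N$ lifts to an open map with values in $\cL$. Regluing by $\pi\in\Pi$ is the clutching construction, and translates the image by the class of $\pi$ (with the appropriate orientation). By Lemma \ref{lem:exist} the lifted map is therefore surjective.

Let $y,y'$ have the same image in $\cL$. The class in $\cL_h$ is constant along the family of Lemma \ref{lem:connect}. So the regluing which appears there is trivial in $\Pi_{\Gamma_h}$, and $y,y'$ lie in the same component by Lemma \ref{lem:degree}. An open surjection with this property induces a bijection on connected components.
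\end{proof}

\section{The case of induced covers}\label{sec:induced}

Fix a subgroup $\Gamma\subset A$ with preimage $H\subset Z$, and set $\tO=G/H$ and $\widetilde X=\Spec\mC[\tO]$. Hurwitz moves preserve the $\Gamma_h$-orbits of the letters. So a class $h$ with $\Gamma_h=\Gamma$ determines an element of $\cX(\tO)\times\cX(\tO)\times\mN^{\cD(\tO)}$. The block argument of Conway and Parker (see the appendix of \cite{FV}) shows that little information is lost.

\begin{proposition}\label{prop:bounded}
At most $|\cX|^2(|A|+1)^{|\cD|}$ classes $h$ with $\Gamma_h=\Gamma$ determine the same element of $\cX(\tO)\times\cX(\tO)\times\mN^{\cD(\tO)}$.
\end{proposition}

\begin{proof}
Order $\cD$ totally. Among the words of $h$ which begin in $\cX$ and end in $\cX'$, take one whose middle part is lexicographically minimal. An inverse Hurwitz move shifts a letter to the left without changing it, so the middle part is non-decreasing.

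Call a sequence of $|A|$ equal letters $u$ a block. Its product is trivial, so it commutes with every letter $v$. Moving $v$ through the block in the other way replaces $u$ by $\partial v.u$. Split off blocks until each letter which occurs is left with between $1$ and $|A|$ copies. The remaining letters still generate $\Gamma$, so each block can be replaced by any of its $\Gamma$-translates. Thus $h$ is determined by the remaining word and by the number of blocks in each $\Gamma$-orbit.
\end{proof}

We now describe $\cX(\tO)$ and $\cD(\tO)$ in terms of $\widetilde X$ alone. Let $C$ be an irreducible closed cylinder in the arc space of a resolution of $\widetilde X$, and set
\[
 \kappa(C)=\codim C+\ord_C(\omega^d).
\]
By the change of variables theorem (see \cite{ELM}), a proper birational morphism of smooth varieties identifies the generic points of their irreducible closed cylinders, and it raises the codimension by the order of the relative canonical divisor. So the set of such cylinders and the function $\kappa$ do not depend on the resolution. We say that $C$ is \textit{centered in $\gon$} if the origins of its arcs map to $\gon$.

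\begin{lemma}\label{lem:kappa}
\begin{itemize}
\item[i)] $\cD(\tO)$ is the set of crepant exceptional divisors over $\widetilde X$.
\item[ii)] If $C$ is centered in $\gon$, then $\kappa(C)\geq d$. The cylinders for which equality holds are in bijection with $\cX(\tO)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Y'\subset Y^u/\Gamma$ be the open set which is \'etale over $Y^\flat$. It is the image of the points over $Y^\flat$ whose local monodromy is in $\Gamma$. Thus $\cX(\tO)$ and $\cD(\tO)$ are the sets of components of the preimages in $Y'$ of the relevant $N_j$ and of the crepant $D_j^\circ$. Choose an equivariant resolution $\widetilde Y\to Y^u/\Gamma$ which is an isomorphism over $Y'$ and has simple normal crossing boundary.

Let $F$ be a boundary divisor of $\widetilde Y$. Put $a_F=1+\ord_F(\omega^d)$, and let $\mu_j$ be the multiplicity of $F$ in the pullback of $D_j$. Logarithmic forms pull back to logarithmic forms, so $a_F\geq a(\mu)$.

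Suppose that $\mu$ is the unit vector of a relevant $D_j=\{z=0\}$, and that $a_F=a_j$. Then the pullback of $z^{-1}dz\wedge dy_2\wedge\cdots\wedge dy_{2d}$ has non-zero residue along $F$, so $F$ dominates $D_j$. It is unramified over $D_j$, hence it meets $Y'$. Conversely, a boundary divisor of $Y'$ over $D_j$ has $a_F=a_j$. Every crepant exceptional divisor appears in the boundary of $\widetilde Y$, because $\omega^d$ is regular on $\widetilde Y$. This proves i).

Let $C$ be centered in $\gon$. Let $\widetilde m$ and $m$ be the contact vectors of its generic arc on $\widetilde Y$ and on $Y$. The stratum of $\widetilde Y$ containing the generic origin maps equivariantly onto an orbit of dimension $2d-2c(m)$. So the preimage of $\gon$ has pure codimension $d-c(m)$ in this stratum, and $\codim C\geq|\widetilde m|+d-c(m)$. Hence
\[
 \kappa(C)\geq\sum_Fa_F\widetilde m_F+d-c(m)\geq a(m)+d-c(m)\geq d .
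\]
By Remark \ref{rem:ineq} and the previous paragraph, equality holds if and only if two conditions are satisfied. First, $\widetilde m$ is zero or is the unit vector of a divisor meeting $Y'$. Second, $C$ is the closure of the set of all the arcs with this contact whose origin lies on a given component of the preimage of $\gon$ in the stratum. By equivariance every such component meets $Y'$, and ii) follows.
\end{proof}

Let $P\supset B$ be a parabolic subgroup with Levi factor $L\supset T$, and write $\gop=\gol\oplus\gou$. Let $\tO_L=L/H_L$ be a cover of a nilpotent orbit of $L$, with affinization $\widetilde X_L$. Then $P$ acts on $\widetilde X_L\times\gou=\widetilde X_L\times_\gol\gop$. One says that $\tO$ is \textit{birationally induced} from $\tO_L$ if it is the open orbit of
\[
 Y_0=G\times^P(\widetilde X_L\times\gou).
\]
It is \textit{birationally rigid} if this happens only for $L=G$.

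We use the following results (see \cite{LMM}, \cite{Ma}). Every cover is birationally induced from a birationally rigid cover $\tO_L$, and the pair $(L,\tO_L)$ is unique up to conjugacy. For this pair $H^2(\tO_L,\mC)=0$, and $Y_0\to\widetilde X$ is a $\mQ$-factorial terminalization.

\begin{proof}[Proof of Theorem \ref{thm3}]
i) In a word, the monodromy of the letter in $\cX'$ is determined by the other ones. So the condition is necessary. Conversely, suppose that it holds. By \eqref{eq:onto} there is a letter in $\cX$ whose monodromy lies in $\Gamma$ and generates the cyclic quotient. Follow it by all the $u\in\cD$ with $\partial u\in\Gamma$, and complete the word using \eqref{eq:onto} again. Its class satisfies $\Gamma_h=\Gamma$, and Theorem \ref{thm2} applies.

ii) Let $2d_L=\dim\tO_L$, so that $d=d_L+\dim\gou$. Let $Y_L\to\widetilde X_L$ be an equivariant resolution. Then $Y_1=G\times^P(Y_L\times\gou)$ is a resolution of $\widetilde X$. Since $\gog/\gop$ is dual to $\gou$, the form $\omega_L^{d_L}$ on $Y_L$ induces an invariant form of top degree on $Y_1$, which must be proportional to $\omega^d$. So the divisor of $\omega^d$ is induced by that of $\omega_L^{d_L}$.

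Let $C$ be a cylinder on $Y_1$ centered in $\gon$. Its generic origin lies over a cell $BuP/P$, with $u$ of minimal length in $uW_L$. Over the $u$-translate of the opposite big cell, identify $Y_1$ with $U_P^-\times\gou\times Y_L$, where $U_P^-$ is the opposite unipotent radical.

We have $u^{-1}.\gon\cap\gop=(\gon\cap\gol)\oplus(u^{-1}.\gon\cap\gou)$. So the points over $BuP/P$ which map to $\gon$ form the product of
\[
 Q_u=(U_P^-\cap u^{-1}Bu)\times(\gou\cap u^{-1}.\gon)
\]
with the preimage of $\gon\cap\gol$ in $Y_L$. The variety $Q_u$ is smooth and irreducible, of codimension $\dim\gou$ in $U_P^-\times\gou$.

Let $C_L$ be the closure of the projection of $C$ to the arcs of $Y_L$. It is a cylinder centered in $\gon\cap\gol$. In our chart $C$ is contained in the product of $C_L$ with the cylinder of arcs starting on $Q_u$. Hence
\[
 \kappa(C)\geq\dim\gou+\kappa(C_L)\geq d .
\]
Equality holds exactly when $C$ is the closure of this product and $\kappa(C_L)=d_L$. By Lemma \ref{lem:kappa} we get a bijection $\cX(\tO)\simeq W/W_L\times\cX(\tO_L)$.

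As $Y_0$ is a terminalization, the divisors in $Y_0\setminus\tO$ are exactly the crepant exceptional divisors over $\widetilde X$. They all meet the smooth open set $Y_0^\circ=G\times^P(\tO_L\times\gou)$, whose complement has codimension at least two. By Lemma \ref{lem:kappa} we have an exact sequence
\[
 0\to\mZ^{\cD(\tO)}\to\Pic^G(Y_0^\circ)\to\Pic^G(\tO)\to0 .
\]
The last group is $X^*(H)$, of rank $\rk\Pi_\Gamma$. The middle one is $X^*(H_L)$, which has rank $\dim Z(L)$ because $H^2(\tO_L,\mC)=0$.

iii) Assume that the cell is non-empty. If $\cD(\tO)\neq\emptyset$, inserting blocks gives infinitely many classes $h$ with $\Gamma_h=\Gamma$. Otherwise there are finitely many. By Theorem \ref{thm2}, the cell is thus finite if and only if $\cD(\tO)=\emptyset$ and $\Pi_\Gamma$ is finite. By ii) this means that $L=G$. When $\cD(\tO)=\emptyset$, the condition in i) says that $\Gamma$ is cyclic.
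\end{proof}

\begin{example}\label{ex}
\begin{itemize}
\item[i)] Let $G=GL_n$. Suppose that the Jordan type of $\cO$ has columns $\mu_1,\ldots,\mu_k$, taking $q$ distinct values with multiplicities $k_1,\ldots,k_q$. Then $A=1$, $\Pi=\mZ^q$, and $\cO$ is birationally induced from the zero orbit of $\prod GL_{\mu_i}$. Hence
\[
 \tW_\cO\simeq\cX\times\cX\times\mN^{k-q}\times\mZ^q,\qquad|\cX|=\frac{n!}{\mu_1!\cdots\mu_k!}.
\]
Here $\cX$ is the set of tabloids of shape $\mu$, and $\mN^{k-q}\times\mZ^q$ is the set of dominant weights of $\prod GL_{k_i}$. This is the parameter set of \cite{CPY}. We do not compare the two bijections.

\item[ii)] Let $\cO$ be the orbit $E_8(a_7)$. Then $A=S_5$, $\Pi=0$, and $\cO$ is birationally induced from the zero orbit of a Levi subgroup of type $A_4\times A_3$. So $\cO$ has $241920$ affine orbital varieties, $\cD$ is a single $S_5$-orbit, and $\tW_\cO\simeq\Hur(\cO)/S_5$.

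\item[iii)] Let $\tO$ be the open orbit of $T^*(G/P)$. Then $|\cX(\tO)|=[W:W_L]$. This is the Euler characteristic of the Springer fiber, in the dual group, of a regular nilpotent element $e^\vee$ of the dual Levi subalgebra. Moreover $\dim Z(L)$ is the rank of the centralizer of $e^\vee$. The same two numbers appear in Lusztig's description of the two-sided Kazhdan--Lusztig cell of $e^\vee$ \cite{Lu}.

\item[iv)] Let $G$ be of type $G_2$. Then $\Pi=0$ for every orbit, so $\tW\simeq\bigsqcup_\cO\Hur(\cO)/A$. Only the subregular orbit has $A\neq1$. There $A=S_3$ is generated by $\partial\cD$, because the resolution $T^*(G/P)$ is simply connected, and the proper subgroups of $A$ are cyclic. So all four covers occur, and $\tW$ has eight cells. It has five two-sided Kazhdan--Lusztig cells: as for finite Weyl groups, the two partitions differ in general.
\end{itemize}
\end{example}

\end{document}
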